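\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\gi}{\gamma_\infty}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Endpoint estimates for Littlewood-Paley functions]{Sharp dimension-free endpoint estimates for Littlewood-Paley functions of general Ornstein-Uhlenbeck semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the square functions formed with $k$ time derivatives and all the spatial derivatives of order $m$ of the Poisson-like integrals of a general Ornstein-Uhlenbeck semigroup in $\R^d$. They are of weak type $(1,1)$ for the invariant measure if and only if $m\le2$. For $m\ge3$ they satisfy a weak type $L(\log L)^{(m-2)/2}$ inequality, and the exponent is optimal for every semigroup and every partial derivative. The constants in these estimates, and in the $L^p$ estimates, do not depend on $d$. They depend on the semigroup only through an explicit condition number, which equals $1$ in the symmetric case. The same bounds hold for maximal and $2$-variation operators.
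\end{abstract}

\maketitle

\section{Introduction}\label{S1}

In this paper we determine the behaviour at $p=1$ of the Littlewood-Paley functions of all orders subordinated to a general Ornstein-Uhlenbeck semigroup, with constants independent of the dimension.

Let $Q$ and $B$ be real $d\times d$ matrices, where $Q$ is symmetric and positive definite and the spectrum of $B$ lies in the open left half-plane. For $0<t\le\infty$, let $\gamma_t$ be the centred Gaussian probability measure with covariance $Q_t=\int_0^te^{sB}Qe^{sB^*}ds$. The Ornstein-Uhlenbeck semigroup
$$
\cH_tf(x)=\int_{\R^d}f(e^{tB}x-y)\,d\gamma_t(y),\quad x\in\R^d,\ t>0,
$$
leaves $\gi$ invariant and consists of positive contractions of $L^p(\gi)$, $1\le p\le\infty$. Its generator in $L^2(\gi)$ is $-\cL$, where $\cL f=-\frac12{\rm div}(Q\nabla f)-\langle Bx,\nabla f\rangle$. In general $\cL$ is not self-adjoint.

Endpoint estimates in this setting go back to the maximal theorems of Muckenhoupt \cite{Mu} and Sj\"ogren \cite{Sj} for $Q=I$, $B=-I$. For general $Q$ and $B$, Casarino, Ciatti and Sj\"ogren proved the weak type $(1,1)$ of the maximal operator \cite{CCS2} and of the variation, jump and oscillation operators of $\{\cH_t\}_{t>0}$ (see \cite{CCS3} and its references). They also showed that a Riesz transform is of weak type $(1,1)$ exactly when its order is at most $2$ \cite{CCS1}. These works estimate kernels in a local and a global region, and their constants depend on $d$, $Q$ and $B$.

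Dimension-free endpoint estimates are more recent. Ouyang, Spector and Stockdale \cite{OSS} obtained one for the Euclidean vector Riesz transform by means of an obstacle problem. Their method was carried over to the Riesz transforms of the symmetric Ornstein-Uhlenbeck operator by Guti\'errez and Manfredi \cite{GM} (order one) and by Chen, Chewi, Lu and Zhang \cite{CCLZ} (order two). For square functions, B.~Li, J.~Li and J.~Li \cite{LLL} proved a weak type $(1,1)$ inequality with a universal constant for the first order Poisson $g$-function of a complete Riemannian manifold.

For $\nu>0$, consider
$$
P_t^\nu f=\frac{t^{2\nu}}{4^\nu\Gamma(\nu)}\int_0^\infty e^{-\frac{t^2}{4s}}\cH_sf\,\frac{ds}{s^{\nu+1}},
\qquad
g^\nu_{k,\alpha}(f)=\Big(\int_0^\infty\big|t^{k+\widehat\alpha}\partial_t^k\partial_x^\alpha P^\nu_tf\big|^2\frac{dt}t\Big)^{1/2},
$$
where $k\in\mathbb N=\{0,1,\dots\}$, $\alpha\in\mathbb N^d$, $\widehat\alpha=\alpha_1+\dots+\alpha_d$ and $k+\widehat\alpha>0$. Almeida, Betancor, Fari\~na, Quijano and Rodr\'iguez-Mesa \cite[Theorem 1.1 of the arXiv version]{ABFQR} proved that $g^\nu_{k,\alpha}$ is bounded on $L^p(\gi)$ for $1<p<\infty$. They obtained the weak type $(1,1)$ when $\widehat\alpha=1$, $d>1$, and when $\widehat\alpha\in\{0,2\}$, $d>2$. Their constants also depend on $d$, $Q$ and $B$.

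We estimate all the derivatives of a given order together. Put $\nabla_Q=Q^{1/2}\nabla$ and, for $k+m>0$,
$$
\cG^\nu_{k,m}(f)=\Big(\int_0^\infty\big|t^{k+m}\partial_t^k\nabla_Q^mP^\nu_tf\big|^2\frac{dt}t\Big)^{1/2},
$$
where tensors carry the Hilbert-Schmidt norm. Then $g^\nu_{k,\alpha}\le\|Q^{-1/2}\|^{m}\cG^\nu_{k,m}$ when $\widehat\alpha=m$. The semigroup enters our bounds only through
$$
\kappa=\big(\|W\|\,\|W^{-1}\|\big)^{1/2},\qquad W=\int_0^\infty Q^{1/2}e^{sB^*}Q_\infty^{-1}e^{sB}Q^{1/2}\,ds .
$$
If $Q^{-1/2}BQ^{1/2}$ is a normal matrix, in particular if $\cL$ is self-adjoint, then $W=I$ and $\kappa=1$. We write $a_+=\max\{a,0\}$ and
$$
\Phi_m(r)=r\big(\log(e+r)\big)^{(m-2)_+/2},\quad r\ge0.
$$
Our main result is the following.

\begin{thm}\label{T1}
Let $\nu>0$ and $k,m\in\mathbb N$ with $k+m>0$. The following hold for all $d\ge1$ and all $Q$, $B$ as above.
\begin{enumerate}
\item[(a)] If $1<p<\infty$, then $\|\cG^\nu_{k,m}(f)\|_{L^p(\gi)}\le C\kappa^m\|f\|_{L^p(\gi)}$, where $C$ depends only on $\nu,k,m,p$.
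\item[(b)] For every $f\in L^1(\gi)$ and $\lambda>0$,
$$
\gi\big(\{\cG^\nu_{k,m}(f)>\kappa^{(m-1)_+}\lambda\}\big)\le C\int_{\R^d}\Phi_m\Big(\frac{|f|}\lambda\Big)d\gi,
$$
where $C$ depends only on $\nu,k,m$.
\end{enumerate}
\end{thm}

Thus, in every dimension, the weak type $(1,1)$ constant is at most $C(\nu,k)$ for $m\le1$ and at most $C(\nu,k)\kappa$ for $m=2$. The case $k+m=1$ of (b) is the analogue of the theorem in \cite{LLL}, and the main content of (b) is the range $m\ge2$. To our knowledge, both the independence of $d$ for $m=2$ and the inequality itself for $m\ge3$ are new even when $Q=I$ and $B=-I$. The exponent $(m-2)/2$ has a precedent in the work of H.-Q.~Li and Sj\"ogren \cite{LS} on the Laplacian with constant drift, in fixed dimension.

Let us describe the proof of (b) and the ideas that it borrows. We pass to dyadic times and let all but two of the spatial derivatives act on $f$ first. By hypercontractivity, the resulting tensor field is controlled by averages of $\Phi_m(|f|)$. For the last two derivatives we use the idea of \cite{OSS}, in the second order form of \cite{CCLZ}: an obstacle problem replaces a function, outside a small set, by one with $L^2$ bounds, and derivatives are local. Here a separate tensor-valued, nonsymmetric obstacle problem is needed at each scale, so the exceptional sets have to be summed. The key point, statement (I1) in Section \ref{S3}, is that the cost of one scale is at most the defect in Jensen's inequality for one resolvent of $\cL$. Along an infinite product of resolvents these defects telescope. What remains is an $L^2$ estimate on the set where the averages of $\Phi_m(|f|)$ are small. It plays the role of the good-set energy estimate in \cite{LLL}, and its proof is modelled on Gundy's decomposition of martingales \cite{Gu}.

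The logarithm in (b) cannot be improved, and neither can the factor $\kappa$ when $m=2$.

\begin{thm}\label{T2}
Let $\nu>0$ and $k\in\mathbb N$.
\begin{enumerate}
\item[(a)] Fix any $d$, $Q$, $B$ and any $\alpha$ with $\widehat\alpha=m\ge3$. Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(r)=o((\log r)^{(m-2)/2})$ as $r\to\infty$. Then there is no $C$ such that
$$
\gi\big(\{g^\nu_{k,\alpha}(f)>\lambda\}\big)\le C\int_{\R^d}\frac{|f|}\lambda\,\omega\Big(\frac{|f|}\lambda\Big)d\gi,\quad f\in L^1(\gi),\ \lambda>0.
$$
In particular, $g^\nu_{k,\alpha}$ is not of weak type $(1,1)$.
\item[(b)] There is $c=c(\nu,k)>0$ with the following property. For every even $d$ there are $Q$ and $B$ such that $\sqrt d\le\kappa\le2\sqrt d$ and the weak type $(1,1)$ constant of $\cG^\nu_{k,2}$ is at least $c\kappa$.
\end{enumerate}
\end{thm}

The failure of the weak type $(1,1)$ for $\widehat\alpha\ge3$ was known in the symmetric case with $k=0$ and $\nu=\frac12$; see the introduction of \cite{ABFQR}.

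Finally we consider maximal and variation operators. For a function $F$ on $(0,\infty)$, let $V_2(F)$ be the supremum of $(\sum_i|F(t_{i+1})-F(t_i)|^2)^{1/2}$ over all finite increasing sequences $(t_i)$. Define
$$
\mathcal V^\nu_{k,m}(f)(x)=\sup_{t>0}|F_x(t)|+V_2(F_x),\qquad F_x(t)=t^{k+m}\partial_t^k\nabla_Q^mP_t^\nu f(x).
$$

\begin{thm}\label{T3}
Let $\nu>0$ and $k+m>0$. Both parts of Theorem \ref{T1} hold with $\mathcal V^\nu_{k,m}$ in place of $\cG^\nu_{k,m}$.
\end{thm}

Since $V_2$ dominates the $\rho$-variations, $\rho>2$, and the oscillations, this strengthens \cite[Theorems 1.2 and 1.3]{ABFQR} whenever $k+\widehat\alpha>0$.

Section \ref{S2} contains the discretization and the proof of Theorem \ref{T1} for $p\ge2$. The endpoint, and with it the range $1<p<2$, is treated in Section \ref{S3}. Sections \ref{S4} and \ref{S5} are devoted to Theorems \ref{T2} and \ref{T3}.

Unless we say otherwise, $c$ and $C$ depend only on $\nu$, $p$ and the orders of differentiation. We write $\|\cdot\|_p$ for the norm of $L^p(\gi)$, scalar or tensor-valued, and $\chi_E$ for the indicator of a set $E$.

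\section{Proof of Theorem \ref{T1} for $2\le p<\infty$}\label{S2}

The substitution $f\mapsto f(Q^{1/2}\cdot)$ changes $(Q,B)$ into $(I,Q^{-1/2}BQ^{1/2})$ and $\nabla_Q$ into $\nabla$, and it preserves $W$. We therefore assume that $Q=I$ in Sections \ref{S2} and \ref{S3}. The first three subsections serve for both sections.

\subsection{About the derivatives of $\cH_s$}\label{S2.1}
We have $B^*W+WB=-Q_\infty^{-1}$. Moreover ${\rm tr}\,W={\rm tr}(Q_\infty^{-1}Q_\infty)=d$, so $\|W^{-1}\|\ge1$. Hence $S=W^{-1}/\|W^{-1}\|$ satisfies
\begin{equation}\label{S}
\kappa^{-2}I\le S\le I,\qquad SB^*+BS=-\|W^{-1}\|\,SQ_\infty^{-1}S\le-SQ_\infty^{-1}S .
\end{equation}
Put $D=S^{1/2}\nabla$ and $\Gamma=S^{1/2}B^*S^{-1/2}$. By \eqref{S}, $\Gamma+\Gamma^*\le0$, so the matrices $e^{s\Gamma}$, $s>0$, are contractions.

Let $j\in\mathbb N$ and $\mathbb T=(\R^d)^{\otimes j}$. On $\mathbb T$-valued functions we consider the semigroup $\mathbb H_s=(e^{s\Gamma})^{\otimes j}\cH_s$. Since $\nabla\cH_s=e^{sB^*}\cH_s\nabla$,
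\begin{equation}\label{dom}
|\mathbb H_sY|\le\cH_s|Y|,\qquad D^j\cH_sv=\mathbb H_sD^jv,\quad v\in C_b^\infty(\R^d).
\end{equation}
We claim that, for bounded real $v$ and $s>0$,
\begin{align}
s^{j/2}|D^j\cH_sv|&\le C(\cH_sv^2)^{1/2},\label{lev2}\\
s^{j/2}|D^j\cH_sv|&\le C\cH_s\big(v\log^{j/2}(e+v)\big)+C(\cH_sv)^{1/2},\quad\text{if }v\ge0.\label{lev1}
\end{align}
These are standard estimates for projections onto a Wiener chaos; we check that the constants depend only on $j$. We may assume $j\ge1$. The function $r\mapsto|S^{1/2}e^{rB^*}\xi|=|e^{r\Gamma}S^{1/2}\xi|$ is nonincreasing and $S\le I$, so
$$
s|S^{1/2}e^{sB^*}\xi|^2\le\int_0^s|e^{rB^*}\xi|^2dr=\langle Q_s\xi,\xi\rangle .
$$
Thus $\Lambda=Q_s^{-1/2}e^{sB}S^{1/2}$ has norm at most $s^{-1/2}$. Fix $x$, let $\gamma$ be the standard Gaussian measure and set $\tilde v(z)=v(e^{sB}x+Q_s^{1/2}z)$. Then
$$
\cH_sv(x+S^{1/2}y)=\Theta(\Lambda y),\qquad \Theta(a)=\int\tilde v(z)e^{\langle a,z\rangle-|a|^2/2}d\gamma(z).
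$$
Consequently $s^{j/2}|D^j\cH_sv(x)|\le|\nabla^j\Theta(0)|=\int\tilde v\,\mathfrak p\,d\gamma$, where $\mathfrak p(z)$ is the inner product of a suitable unit tensor with $\nabla_a^je^{\langle a,z\rangle-|a|^2/2}|_{a=0}$. The polynomial $\mathfrak p$ lies in the $j$-th chaos and $\int\mathfrak p^2d\gamma\le j!$. This gives \eqref{lev2}.

Hypercontractivity \cite[Chapter 5]{Ja} says that $\|\mathfrak p\|_{L^r(\gamma)}\le(r-1)^{j/2}\|\mathfrak p\|_{L^2(\gamma)}$ for $r\ge2$. Hence $\int\exp(2c|\mathfrak p|^{2/j})d\gamma\le C$. According as $\tilde v\ge\exp(c|\mathfrak p|^{2/j})$ or not, $\tilde v|\mathfrak p|$ is at most
$$
C\tilde v\log^{j/2}(e+\tilde v)\qquad\text{or}\qquad\tilde v^{1/2}|\mathfrak p|\exp\big(\tfrac c2|\mathfrak p|^{2/j}\big).
$$
Integrating and using the Cauchy-Schwarz inequality we get \eqref{lev1}.

\subsection{About the reduction to dyadic times}\label{S2.2}
Differentiation in the definition of $P^\nu_t$ gives
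\begin{equation}\label{q}
t^{k+m}\partial_t^k\nabla^mP^\nu_tf=t^m\int_0^\infty q\Big(\frac{t^2}s\Big)\nabla^m\cH_sf\,\frac{ds}s ,
\end{equation}
where $q(r)$ is $r^\nu e^{-r/4}$ times a polynomial of degree exactly $k$. Taking $f=1$ and $m=0$ shows that $\int_0^\infty q(r)\frac{dr}r=0$ if $k\ge1$.

Formula \eqref{q} holds at every point for $f\in L^1(\gi)$. Indeed, let $R(x)=\frac12\langle Q_\infty^{-1}x,x\rangle$. The kernel $\mathfrak m_s(x,y)$ of $\cH_s$ with respect to $\gi$ is at most $(\det Q_\infty/\det Q_s)^{1/2}e^{R(x)}$, by \cite[(1.1)]{ABFQR}. It is entire in $x$, with $|\mathfrak m_s(x+ix',y)|=\mathfrak m_s(x,y)\exp(\frac12|Q_s^{-1/2}e^{sB}x'|^2)$. Cauchy's estimates with radius $\min\{1,\sqrt s\}$ give $|\nabla_x^m\mathfrak m_s(x,y)|\le C(x,d,B)(1+s^{-(d+m)/2})$, locally uniformly in $x$. So, for fixed $x$ and $t$, \eqref{q} is continuous in $f\in L^1(\gi)$. We now use truncation and Fatou's lemma, sublinearity, and the inequality $\Phi_m(2r)\le C\Phi_m(r)$. They show that \emph{it suffices to prove Theorem \ref{T1} for bounded $f\ge0$}. We assume this from now on.

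For $\theta\in C_c^\infty(2,8)$ and $n\in\mathbb Z$, define
$$
U_n^\theta v=\int_2^8\theta(s)\cH_{2^ns}v\,ds,\qquad M_nv=\int_2^8\cH_{2^ns}v\,ds,\qquad T_n^\theta v=2^{nj/2}D^jU_n^\theta v .
$$
Integration by parts gives $2^n\cL U_n^\theta=U_n^{\theta'}$. From this and \eqref{lev2},
\begin{equation}\label{T}
T_n^\theta(2^n\cL v)=T_n^{\theta'}v,\qquad |T_n^\theta v|\le C\|\theta\|_\infty(M_nv^2)^{1/2},\qquad\|T_n^\theta v\|_2\le C\|\theta\|_\infty\|v\|_2,
\end{equation}
where $v$ belongs to the domain of $\cL$ in the first identity. Let $\mathcal D$ be the set of $\phi\in C_c^\infty(2,8)$ with $\|\phi\|_{C^3}\le1$, and put
$$
\mathfrak g^\phi(f)=\Big(\sum_{n\in\mathbb Z}\big|2^{nm/2}\nabla^mU_n^{\phi'}f\big|^2\Big)^{1/2},\quad\phi\in\mathcal D .
$$
We show that there are $\phi_l\in\mathcal D$ such that
\begin{equation}\label{red}
\cG^\nu_{k,m}(f)\le C\sum_{l\ge1}l^{-4}\mathfrak g^{\phi_l}(f).
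\end{equation}

Let $b(r)=\int_r^\infty q(\rho)\frac{d\rho}\rho$, so that $q(t^2/s)/s=\partial_s[b(t^2/s)]$. Let $\vartheta(r)=\min\{r,1/r\}^{\min\{\nu,1/2\}}$. Since $k\ge1$ or $m\ge1$, we have $r^{m/2}|(r\partial_r)^ib(r)|\le C_i\vartheta(r)$ for all $i\in\mathbb N$. Choose $\eta\in C_c^\infty(2,8)$ with $\sum_n\eta(2^{-n}s)=1$ for $s>0$, and $\tilde\eta\in C_c^\infty(1,9)$ equal to $1$ on $[2,8]$. Expand $s\mapsto r^{m/2}b(r/s)\tilde\eta(s)$ in a sine series on $[0,10]$. Its $l$-th coefficient is at most $Cl^{-7}\vartheta(r)$ in absolute value. After multiplying by $\eta$ we obtain
$$
r^{m/2}b(r/s)\eta(s)=\sum_{l\ge1}a_l(r)\phi_l(s),\qquad|a_l(r)|\le Cl^{-4}\vartheta(r),
$$
with $\phi_l(s)=cl^{-3}\eta(s)\sin(\pi ls/10)\in\mathcal D$. Inserting $q(t^2/s)/s=\sum_n\partial_s[b(t^2/s)\eta(2^{-n}s)]$ in \eqref{q}, we find
$$
t^{k+m}\partial_t^k\nabla^mP_t^\nu f=\sum_{l\ge1}\sum_{n\in\mathbb Z}a_l(2^{-n}t^2)\,2^{nm/2}\nabla^mU_n^{\phi_l'}f .
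$$
The interchanges are justified because $s^{m/2}|\nabla^m\cH_sf|\le C\kappa^m\|f\|_\infty$. Since $\sum_n\vartheta(2^{-n}t^2)\le C$ and $\int_0^\infty\vartheta(2^{-n}t^2)\frac{dt}t\le C$, the inequalities of Minkowski and Cauchy-Schwarz yield \eqref{red}.

\subsection{About products of resolvents}\label{S2.3}
Let $\zeta_n$, $n\in\mathbb Z$, be independent exponential random variables of mean $1$. Then $J_n=(I+2^n\cL)^{-1}=\mathbb E\,\cH_{2^n\zeta_n}$. For $-\infty\le i<n$ we set
$$
A_{i,n}=\mathbb E\,\cH_{\sum_{i<a\le n}2^a\zeta_a},\qquad A_n=A_{-\infty,n}.
$$
These are Markov operators that preserve $\gi$. They satisfy $A_n=A_{i,n}A_i$ and $A_n=J_nA_{n-1}$, and $A_iv\to v$ in $L^2(\gi)$ as $i\to-\infty$.

We can write $A_{i,n}=\int_0^\infty\rho_{n-i}(s)\cH_{2^ns}\,ds$, where $\rho_\ell$ is the density of $\zeta_0+Z$ and $Z=\sum_{1\le a<\ell}2^{-a}\zeta_{-a}$. Thus $\rho_\ell(s)=e^{-s}\mathbb E[e^Z\chi_{\{Z<s\}}]$. Since $\mathbb Ee^Z\le\prod_{a\ge1}(1-2^{-a})^{-1}<4$, we have $\rho_\ell(s)\le4e^{-s}$. Since $\mathbb EZ\le1$, we have $\rho_\ell(s)\ge e^{-s}/2$ for $s\ge2$. Hence, for $v\ge0$ and $-\infty\le i<n$,
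\begin{equation}\label{comp}
M_nv\le2e^8A_{i,n}v,\qquad A_nv\le4J_nv\le4v^*,\qquad\text{where } v^*=\sup_{s>0}\frac1s\int_0^s\cH_rv\,dr .
\end{equation}
The Hopf-Dunford-Schwartz theorem \cite[VIII.7]{DS} gives $\gi(\{v^*>\lambda\})\le C\|v\|_1/\lambda$ and $\|v^*\|_r\le C_r\|v\|_r$ for $1<r\le\infty$, with constants independent of the semigroup. It applies equally to the adjoint semigroup.

Put $f_i=A_if$. We have $f_{i-1}-f_i=2^i\cL f_i$, so $f=f_{n-1}+\sum_{\ell\ge1}2^{n-\ell}\cL f_{n-\ell}$ in $L^2(\gi)$. By \eqref{T}, for $\psi\in C_c^\infty(2,8)$,
\begin{equation}\label{id1}
T_n^{\psi'}f=T_n^{\psi'}f_{n-1}+\sum_{\ell\ge1}2^{-\ell}T_n^{\psi''}f_{n-\ell}.
\end{equation}
Also $T_n^{\theta'}J_{n+1}=T_n^\theta2^n\cL J_{n+1}=\frac12T_n^\theta(I-J_{n+1})$. Therefore, for any sequence $(w_i)$ of bounded functions,
\begin{equation}\label{id2}
T_n^{\theta'}w_{n-\ell}=T_n^{\theta'+\theta/2}(w_n-J_{n+1}w_n)+\sum_{i=n-\ell}^{n-1}T_n^{\theta'}(w_i-w_{i+1}).
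\end{equation}

\subsection{About the $L^p$ estimate}
Let $2\le p<\infty$, $\phi\in\mathcal D$ and $j=m$. By \eqref{S}, $\mathfrak g^\phi(f)\le\kappa^m(\sum_n|T_n^{\phi'}f|^2)^{1/2}$. Write $\Delta_i=f_i-f_{i+1}$. From \eqref{id1}, \eqref{id2} with $w_i=f_i$, and \eqref{T}, we get
$$
|T_n^{\phi'}f|\le C\sum_{a\ge0}2^{-a}\big(M_n\Delta_{n-a}^2\big)^{1/2}.
$$
The maximal inequality for the adjoint semigroup in $L^{(p/2)'}(\gi)$ gives, by duality, $\|\sum_nM_n\varphi_n\|_{p/2}\le C\|\sum_n\varphi_n\|_{p/2}$ for $\varphi_n\ge0$. In view of \eqref{red}, it only remains to prove
\begin{equation}\label{LP}
\Big\|\Big(\sum_i\Delta_i^2\Big)^{1/2}\Big\|_p\le C\|f\|_p .
\end{equation}

We use Calder\'on's transference method \cite{Ca}. We have $\Delta_i=\int\Psi(s)\cH_{2^is}f\,ds$, where $\Psi(s)=\rho_\infty(s)-\frac12\rho_\infty(s/2)$ and $\rho_\infty$ is extended by $0$ to $s\le0$. The identity $\rho_\infty(s)=\int_{-\infty}^s2e^{z-s}\rho_\infty(2z)dz$ shows that $\Psi\in C^1(\R)$ and $|\Psi|+|\Psi'|\le Ce^{-|s|/2}$. Also $\int\Psi=0$. By the classical Littlewood-Paley theorem \cite[Theorem 6.1.2]{Gr}, the operator $F\mapsto(\sum_i|\int\Psi(s)F(\cdot+2^is)ds|^2)^{1/2}$ is bounded on $L^p(\R)$.

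Let $(X_s)_{s\ge0}$ be the stationary Ornstein-Uhlenbeck process, so that $\cH_sf(X_a)=\mathbb E[f(X_{a+s})\mid X_a]$. For finite $\mathcal I\subset\mathbb Z$ and $\tau>0$, Jensen's inequality gives
$$
\Big\|\Big(\sum_{i\in\mathcal I}\Delta_i^2\Big)^{1/2}\Big\|_p^p\le\frac1\tau\,\mathbb E\int_0^\tau\Big(\sum_{i\in\mathcal I}\Big|\int_0^\infty\Psi(s)f(X_{a+2^is})ds\Big|^2\Big)^{p/2}da .
$$
Replacing $s\mapsto f(X_s)$ by $F(s)=f(X_s)\chi_{[0,2\tau]}(s)$ changes the inner integrals by at most $\|f\|_\infty\int_{2^{-i}\tau}^\infty|\Psi|$. Since $\mathbb E\|F\|_{L^p(\R)}^p=2\tau\|f\|_p^p$, we obtain \eqref{LP} by letting $\tau\to\infty$ and then $\mathcal I\uparrow\mathbb Z$.

\section{Proof of Theorem \ref{T1} for $1\le p<2$}\label{S3}

In this section $j=(m-2)_+$ and $\sigma=m-j\in\{0,1,2\}$. We write $\Phi=\Phi_m$; this function is convex and increasing, and $\Phi(r)\ge r$. Fix $\phi\in\mathcal D$ and a bounded $f\ge0$, and put
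$$
h=\Phi(f),\qquad h_n=A_nh,\qquad\psi=\phi+2\phi',\qquad Y_n=T_n^{\psi'}f .
$$
Our goal is
\begin{equation}\label{goal}
\gi\big(\{\mathfrak g^\phi(f)>\kappa^{(m-1)_+}\}\big)\le C\|h\|_1 .
\end{equation}
Let $-\mathbb L$ be the generator of $\{\mathbb H_s\}$ in $L^2(\gi;\mathbb T)$, and let $\mathbb J_n=(I+2^n\mathbb L)^{-1}$. We shall deduce \eqref{goal} from the next two statements.

\begin{itemize}
\item[(I1)] Let $n\in\mathbb Z$, let $v\ge0$ be bounded, and put
$$
\varepsilon=\int(v-1)_+\,d\gi-\int(J_nv-1)_+\,d\gi .
$$
If $Y:\R^d\to\mathbb T$ is measurable and $|Y|\le(v-1)_+$, there exists $\mu\in L^2(\gi;\mathbb T)$ such that
$$
\|\mu\|_2^2\le\varepsilon\qquad\text{and}\qquad\gi\big(\{J_nv\le1\}\cap\{\mathbb J_nY\ne\mathbb J_n\mu\}\big)\le\varepsilon .
$$
\item[(I2)] $\displaystyle\sum_{n\in\mathbb Z}\int_{\{h_n\le2\}}|Y_n|^2d\gi\le C\|h\|_1$.
\end{itemize}

\subsection{About the $L^2$ theory of $\mathbb L$}
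The operator $\mathbb L$ is $\cL$ minus a constant dissipative operator on $\mathbb T$. The $\mathbb T$-valued polynomials are dense and invariant under $\mathbb H_s$, so they form a core. For such a polynomial $u$, the identity $\int\cL|u|^2d\gi=0$ gives
\begin{equation}\label{acc}
\int\langle\mathbb Lu,u\rangle d\gi\ge\tfrac12\|\nabla u\|_2^2 .
\end{equation}
Next we use a Bochner type argument. Let $\delta X=-{\rm div}X+\langle Q_\infty^{-1}x,X\rangle$ be the adjoint of $\nabla$. Gaussian integration by parts yields, for polynomial vector fields,
$$
\|\delta X\|_2^2=\int\Big(\sum_{a,b}\partial_aX_b\,\partial_bX_a+\langle Q_\infty^{-1}X,X\rangle\Big)d\gi .
$$
We apply this to each component of $S\nabla u$. Here and below, $d\times d$ matrices act on the index of $\nabla$. Since $|D^2u|\le|\nabla Du|$,
$$
\|\delta(S\nabla u)\|_2^2\le\mathcal E:=\|\nabla Du\|_2^2+\int\langle SQ_\infty^{-1}S\nabla u,\nabla u\rangle d\gi .
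$$
On the other hand $\nabla\mathbb Lu=\mathbb L\nabla u-B^*\nabla u$. By \eqref{acc} and \eqref{S},
$$
\int\langle\mathbb Lu,\delta(S\nabla u)\rangle d\gi=\int\langle\mathbb LDu,Du\rangle d\gi-\frac12\int\langle(SB^*+BS)\nabla u,\nabla u\rangle d\gi\ge\frac{\mathcal E}2 .
$$
Hence $\mathcal E\le4\|\mathbb Lu\|_2^2$, and so $\|\nabla^2u\|_2\le2\kappa\|\mathbb Lu\|_2$. This inequality and \eqref{acc} extend to the domain of $\mathbb L$, which is therefore contained in $W^{2,2}(\gi;\mathbb T)$.

Expanding $\|u+2^n\mathbb Lu\|_2^2$ for $u=\mathbb J_nZ$, we get
\begin{equation}\label{en}
\|\mathbb J_nZ\|_2^2+2^n\|\nabla\mathbb J_nZ\|_2^2+\|Z-\mathbb J_nZ\|_2^2\le\|Z\|_2^2 .
\end{equation}
The same holds for the scalar resolvent $J_n$. Since $Z-\mathbb J_nZ=2^n\mathbb L\mathbb J_nZ$, it follows that
\begin{equation}\label{res}
\|2^{n\sigma/2}\nabla^\sigma\mathbb J_nZ\|_2\le2\kappa^{(\sigma-1)_+}\|Z\|_2 .
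\end{equation}
The embedding of $W^{1,2}(\gi)$ in $L^2(\gi)$ is compact, as one sees from Hermite expansions. So \eqref{en} also shows that $\mathbb J_n$ is compact.

\subsection{About the obstacle problem: proof of (I1)}
Let $F=\{J_nv\le1\}$, and let $\Pi(a)=a/\max\{1,|a|\}$ be the projection of $\mathbb T$ onto its closed unit ball. For $N\ge1$ put
$$
K=(1+N+2^n\cL)^{-1},\qquad\mathbb K=(1+N+2^n\mathbb L)^{-1}.
$$
Both operators have norm at most $1/(1+N)$ in $L^2$. The operator $K$ is positive, $\int K\varphi\,d\gi=(1+N)^{-1}\int\varphi\,d\gi$, and $|\mathbb KZ|\le K|Z|$ by \eqref{dom}.

The map $a\mapsto a-\Pi(a)$ is $1$-Lipschitz. Hence $u\mapsto\mathbb K(Y+Nu-\chi_F\Pi(Nu))$ is a strict contraction of $L^2(\gi;\mathbb T)$. Its fixed point $u_N$ satisfies
$$
u_N=\mathbb J_n(Y-\mu_N),\qquad\mu_N=\chi_F\Pi(Nu_N)=Vu_N,\qquad V=\frac{N\chi_F}{\max\{1,N|u_N|\}} .
$$
We claim that $\|\mu_N\|_1\le\varepsilon$. Regard $V$ as a given function; it takes values in $[0,N]$ and vanishes outside $F$. The map
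$$
\Xi\varphi=K\big((v-1)_++(N-V)\varphi\big)
$$
is an order preserving strict contraction of the real space $L^2(\gi)$. Let $w$ be its fixed point. By iteration, $\varphi\le\Xi\varphi$ implies $\varphi\le w$. We apply this twice.

First, $u_N=\mathbb K(Y+(N-V)u_N)$ gives $|u_N|\le\Xi|u_N|$. Thus $|u_N|\le w$.

Second, $G=J_nv-1$ satisfies $G=K(v-1+NG)$, and $VG_+=0$. Thus $G\le K((v-1)_++NG_+)=\Xi G_+$. The right-hand side is nonnegative, so $G_+\le\Xi G_+$, and hence $G_+\le w$.

Integrating the equation $w=\Xi w$, we conclude that
$$
\|\mu_N\|_1\le\int Vw\,d\gi=\int(v-1)_+d\gi-\int w\,d\gi\le\varepsilon ,
$$
as claimed. Now $|\mu_N|\le1$, with equality on $F\cap\{N|u_N|\ge1\}$. Therefore
$$
\|\mu_N\|_2^2\le\varepsilon,\qquad\gi\big(F\cap\{|u_N|\ge1/N\}\big)\le\varepsilon .
$$
Along a sequence $N\to\infty$, $\mu_N$ converges weakly to some $\mu$ with $\|\mu\|_2^2\le\varepsilon$. Since $\mathbb J_n$ is compact, $u_N\to u=\mathbb J_n(Y-\mu)$ in $L^2$, and almost everywhere along a subsequence. At almost every point where $u\ne0$ we then have $|u_N|\ge1/N$ eventually. Fatou's lemma gives $\gi(F\cap\{u\ne0\})\le\varepsilon$, which proves (I1).

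\subsection{About the region $\{h_n\le2\}$: proof of (I2)}
By \eqref{id1} and Minkowski's inequality, it suffices to show that
\begin{equation}\label{ell}
\sum_n\int_{\{h_n\le2\}}|T_n^{\theta'}f_{n-\ell}|^2d\gi\le C\ell^2\|h\|_1,\qquad\ell\ge1,\ \theta\in\{\psi,\psi'\}.
\end{equation}
Note that $\|\theta\|_{C^1}\le C$. We split $f_i=w_i+v_i$, where $w_i=\min\{f_i,2\}$ and $v_i=(f_i-2)_+$.

We begin with $w_i$. By concavity, $y_i=w_{i+1}-J_{i+1}w_i$ is nonnegative, and clearly $y_i\le2$. Since $\|y_i\|_1=\|w_{i+1}\|_1-\|w_i\|_1$, we have $\sum_i\|y_i\|_1\le\|f\|_1$ and $\sum_i\|y_i\|_2^2\le2\|f\|_1$. By \eqref{en},
$$
\|w_i-J_{i+1}w_i\|_2^2\le\|w_i\|_2^2-\|J_{i+1}w_i\|_2^2\le\|w_i\|_2^2-\|w_{i+1}\|_2^2+4\|y_i\|_1 .
$$
As $\|w_i\|_2^2\le2\|f\|_1$, summation gives
$$
\sum_i\|w_i-J_{i+1}w_i\|_2^2\le6\|f\|_1,\qquad\sum_i\|w_i-w_{i+1}\|_2^2\le16\|f\|_1 .
$$
Then \eqref{id2} and \eqref{T} show that $\sum_n\|T_n^{\theta'}w_{n-\ell}\|_2^2\le C\ell^2\|f\|_1\le C\ell^2\|h\|_1$.

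We turn to $v_i$. Put $z_i=(h_i-2)_+$. Since $\Phi(r)/r$ is nondecreasing and at least $1$, Jensen's inequality gives $\Phi(v_i)\le(\Phi(f_i)-2)_+\le z_i$. Let $i=n-\ell$ and $\beta_n=A_{i,n}z_i$. By \eqref{lev1} and \eqref{comp},
$$
|T_n^{\theta'}v_i|\le CM_n\Phi(v_i)+C\big(M_n\Phi(v_i)\big)^{1/2}\le C(\beta_n+\beta_n^{1/2}).
$$
We have $\beta_n\le h_n$, and $\beta_n\ge z_n$ everywhere by Jensen's inequality. On $\{h_n\le2\}$, therefore, $\beta_n\le2$ and $z_n=0$. It follows that
$$
\int_{\{h_n\le2\}}|T_n^{\theta'}v_{n-\ell}|^2d\gi\le C\int_{\R^d}(\beta_n-z_n)d\gi=C\big(\|z_{n-\ell}\|_1-\|z_n\|_1\big).
$$
The sequence $\|z_n\|_1$ is nonincreasing and bounded by $\|h\|_1$, so the sum over $n$ is at most $C\ell\|h\|_1$. This proves \eqref{ell} and (I2).

\subsection{About the summation over the scales}
By \eqref{lev1} and \eqref{comp}, $|Y_n|\le C(h_n+h_n^{1/2})$. Hence there is a constant $C_0$ such that $|Y_n|\chi_{\{h_n>2\}}\le C_0(h_n-1)_+$. We apply (I1) at the scale $n+1$, with $v=h_n$ and $Y=C_0^{-1}Y_n\chi_{\{h_n>2\}}$. Since $J_{n+1}h_n=h_{n+1}$, the corresponding defects are
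$$
\varepsilon_n=\|(h_n-1)_+\|_1-\|(h_{n+1}-1)_+\|_1,\qquad\text{and}\qquad\sum_n\varepsilon_n\le\|h\|_1 .
$$
Let $\mu^{(n)}$ be the function given by (I1), and set
$$
Z_n=Y_n\chi_{\{h_n\le2\}}+C_0\mu^{(n)},\qquad E=\bigcup_n\{\mathbb J_{n+1}Y_n\ne\mathbb J_{n+1}Z_n\}.
$$
By (I1), (I2), \eqref{comp} and the maximal inequality,
$$
\sum_n\|Z_n\|_2^2\le C\|h\|_1,\qquad\gi(E)\le\gi(\{4h^*>1\})+\sum_n\varepsilon_n\le C\|h\|_1 .
$$

We have $(I+2^{n+1}\cL)U_n^{\phi'}f=U_n^{\psi'}f$, and this function lies in $C_b^\infty(\R^d)$. So \eqref{dom} gives $T_n^{\phi'}f=\mathbb J_{n+1}Y_n$. The functions $\mathbb J_{n+1}Y_n$ and $\mathbb J_{n+1}Z_n$ belong to $W^{2,2}_{\rm loc}$ and agree outside $E$. The gradient of a Sobolev function vanishes almost everywhere on the zero set of the function \cite[Lemma 7.7]{GT}. Using this $\sigma$ times, together with \eqref{S}, we obtain
$$
|2^{nm/2}\nabla^mU_n^{\phi'}f|\le\kappa^j|2^{n\sigma/2}\nabla^\sigma T_n^{\phi'}f|=\kappa^j|2^{n\sigma/2}\nabla^\sigma\mathbb J_{n+1}Z_n|\quad\text{a.e. outside }E.
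$$
Since $j+(\sigma-1)_+=(m-1)_+$, \eqref{res} yields
$$
\int_{\R^d\setminus E}\mathfrak g^\phi(f)^2d\gi\le C\kappa^{2(m-1)_+}\|h\|_1 .
$$
Chebyshev's inequality now gives \eqref{goal}.

Apply \eqref{goal} with $\phi=\phi_l$ to $f/(l^2\lambda)$, and use $\Phi(r/l^2)\le\Phi(r)/l^2$. By \eqref{red},
$$
\gi\big(\{\cG^\nu_{k,m}(f)>C\kappa^{(m-1)_+}\lambda\}\big)\le\sum_{l\ge1}\gi\big(\{\mathfrak g^{\phi_l}(f)>\kappa^{(m-1)_+}l^2\lambda\}\big)\le C\int\Phi\Big(\frac f\lambda\Big)d\gi .
$$
Replacing $\lambda$ by $\lambda/C$, we get Theorem \ref{T1}(b).

Finally let $1<p<2$. Part (b) and the case $p=2$ of (a) give
$$
\gi\big(\{\cG^\nu_{k,m}(f)>2\kappa^m\lambda\}\big)\le C\int_{\{f>\lambda\}}\Phi\Big(\frac f\lambda\Big)d\gi+\frac C{\lambda^2}\int_{\{f\le\lambda\}}f^2d\gi .
$$
We multiply by $\lambda^{p-1}$ and integrate. Since $\int_1^\infty\Phi(r)r^{-p-1}dr<\infty$, this proves (a) for $1<p<2$. \qed

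\section{Proof of Theorem \ref{T2}}\label{S4}

Formula \eqref{q} is valid for every $Q$, by a linear change of variables. We write $\one=(1,\dots,1)\in\R^d$ and, as before, $R(x)=\frac12\langle Q_\infty^{-1}x,x\rangle$.

\subsection{About the logarithmic exponent}
Here constants may depend on $d$, $Q$ and $B$, but not on the large parameter $N$. For $\xi\in\R^d$ let
$$
e_\xi(x)=\exp\big(\langle\xi,x\rangle-\tfrac12\langle Q_\infty\xi,\xi\rangle\big)=e^{R(x)-R(x-Q_\infty\xi)}.
$$
Since $Q_\infty-Q_s=e^{sB}Q_\infty e^{sB^*}$, we have $\cH_se_\xi=e_{e^{sB^*}\xi}$. Put $\xi_s=e^{(s-1)B^*}\one$, $f=e_{N\xi_0}$ and $x_N=NQ_\infty\one$. For $x=x_N+z$ with $|z|\le1$, \eqref{q} gives
$$
t^{k+m}\partial_t^k\partial_x^\alpha P_t^\nu f(x)=t^mN^{m-1}e^{R(x)}I_N(t,z),
$$
where
$$
I_N(t,z)=N\int_0^\infty q\Big(\frac{t^2}s\Big)\,\xi_s^\alpha\,e^{-R(z+NQ_\infty(\one-\xi_s))}\frac{ds}s .
$$
The curve $\xi_s$, $s\ge0$, is bounded, and $\langle Q_\infty\xi_s,\xi_s\rangle$ has derivative $-\langle Q\xi_s,\xi_s\rangle<0$. Hence $|\xi_s-\one|\ge c\min\{1,|s-1|\}$. The range $|s-1|>\frac12$ therefore contributes $O(Ne^{-cN^2})$ to $I_N$. In the remaining range we substitute $s=1+r/N$; the integrand is then bounded by $Ce^{-cr^2}$. Thus
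$$
I_N(t,z)\longrightarrow q(t^2)\int_\R e^{-R(z-rQ_\infty B^*\one)}dr,\quad N\to\infty,
$$
uniformly for $|z|\le1$ and $t$ in a compact subinterval of $(0,\infty)$. Choosing an interval on which $q(t^2)\ne0$, we obtain, for large $N$,
$$
g^\nu_{k,\alpha}(f)(x)\ge cN^{m-1}e^{R(x)},\quad|x-x_N|\le1 .
$$
The set $\{z:|z|\le1,\ |\langle z,\one\rangle|\le1/N\}$ has Lebesgue measure at least $c/N$. On it, $R(x_N+z)-R(x_N)=N\langle z,\one\rangle+R(z)$ is bounded. Hence, with $\lambda_N=cN^{m-1}e^{R(x_N)}$ and $c$ small,
\begin{equation}\label{low}
\lambda_N\,\gi\big(\{g^\nu_{k,\alpha}(f)>\lambda_N\}\big)\ge cN^{m-2}.
\end{equation}

For each $\epsilon>0$ we have $\omega(r)\le C_\epsilon+\epsilon(\log r)_+^{(m-2)/2}$. Also $\lambda_N\ge1$ for large $N$. After a translation by $NQ_\infty\xi_0$,
$$
\int f\,\omega\Big(\frac f{\lambda_N}\Big)d\gi\le\int\omega\Big(e^{N\langle\xi_0,x\rangle+\frac{N^2}2\langle Q_\infty\xi_0,\xi_0\rangle}\Big)d\gi(x)\le C_\epsilon+C\epsilon N^{m-2}.
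$$
The left-hand side is thus $o(N^{m-2})$. Together with \eqref{low}, this proves (a).

\subsection{About the factor $\kappa$}
Let $d$ be even, and let $\Omega$ be the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&l\\-l&0\end{smallmatrix}\right)$, $l=1,\dots,d/2$. Take
$$
Q=I+\one\one^*,\qquad B=-\tfrac12Q+N\Omega .
$$
Since $B+B^*=-Q\le-I$, we have $\|e^{sB}\|\le e^{-s/2}$ and $Q_\infty=I$.

The coordinates of $e^{-r\Omega}\one$ are the functions $\cos lr\mp\sin lr$, which are orthonormal in $L^2([0,2\pi],\frac{dr}{2\pi})$. So $e^{-r\Omega}Qe^{r\Omega}$ has mean $2I$. We can therefore write $-\frac12e^{-r\Omega}Qe^{r\Omega}=-I+\Upsilon'(r)$, with $\Upsilon$ smooth and periodic and $\Upsilon(0)=0$. The matrix $Z(s)=e^se^{-sN\Omega}e^{sB}$ satisfies $Z'(s)=\Upsilon'(Ns)Z(s)$ and $\|Z(s)\|\le e^{s}$. Integrating by parts,
$$
Z(s)-I=\frac1N\Upsilon(Ns)Z(s)-\frac1N\int_0^s\Upsilon(Nr)\Upsilon'(Nr)Z(r)dr\longrightarrow0,\quad N\to\infty .
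$$
Hence $e^{sB^*}e^{sB}\to e^{-2s}I$. By dominated convergence $W\to Q/2$, and so $\kappa\to\sqrt{d+1}$.

Let $f(x)=|x|^2-d$. Then $\|f\|_1\le\|f\|_2=\sqrt{2d}$, and
$$
\nabla_Q^2\cH_sf=2Q^{1/2}e^{sB^*}e^{sB}Q^{1/2}\longrightarrow2e^{-2s}Q .
$$
So $\cG^\nu_{k,2}(f)$ is a constant function. The Hilbert-Schmidt norm of $Q$ exceeds $d$. By \eqref{q} and Fatou's lemma,
$$
\liminf_{N\to\infty}\cG^\nu_{k,2}(f)\ge2d\Big(\int_0^\infty|t^{k+2}\varphi^{(k)}(t)|^2\frac{dt}t\Big)^{1/2},\qquad\varphi(t)=\frac1{\Gamma(\nu)}\int_0^\infty r^{\nu-1}e^{-r-\frac{t^2}{2r}}dr .
$$
The function $\varphi$ is positive and tends to $0$ at infinity. It is therefore not a polynomial, and $\varphi^{(k)}\not\equiv0$. For large $N$ we get $\cG^\nu_{k,2}(f)\ge c(\nu,k)\sqrt d\,\|f\|_1$ everywhere and $\sqrt d\le\kappa\le2\sqrt d$. This proves (b). \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

Fix $x$ and put $u(y)=F_x(e^y)$, $y\in\R$. Since
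$$
tF_x'(t)=(k+m)F_x(t)+t^{k+m+1}\partial_t^{k+1}\nabla_Q^mP_t^\nu f(x),
$$
the quantity $\mathcal N=(\int_\R(|u|^2+|u'|^2)dy)^{1/2}$ is at most $C\big(\cG^\nu_{k,m}(f)(x)+\cG^\nu_{k+1,m}(f)(x)\big)$. On each interval $[n,n+1]$ we have $\sup|u|^2\le\int_n^{n+1}(|u|^2+2|u||u'|)dy$. Hence
$$
\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|u|^2\le2\mathcal N^2 .
$$
Let $(y_i)$ be a finite increasing sequence. If $y_{i+1}-y_i\le1$, then $|u(y_{i+1})-u(y_i)|^2\le\int_{y_i}^{y_{i+1}}|u'|^2dy$. For the other indices we use the bound $2|u(y_i)|^2+2|u(y_{i+1})|^2$. Their left endpoints $y_i$ lie in distinct intervals $[n,n+1)$, and so do their right endpoints. It follows that $\sum_i|u(y_{i+1})-u(y_i)|^2\le9\mathcal N^2$. Therefore
$$
\mathcal V^\nu_{k,m}(f)\le C\big(\cG^\nu_{k,m}(f)+\cG^\nu_{k+1,m}(f)\big),
$$
and Theorem \ref{T1} completes the proof. \qed

\end{document}
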